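\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Free projective spaces over finite local rings:\\ Short proofs of rigidity and isospectrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
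\maketitle

\begin{abstract}
Lavi and Parzanchevski proved that the complex of free submodules of $R^{d}$, for $d\geq3$ and $R$ a finite local quotient of a Dedekind domain, has only algebraic automorphisms. We give a short proof, which works with lines and hyperplanes and turns on a single three-index identity. It holds over every finite commutative local ring, and it applies to isomorphisms between the complexes of two rings. We deduce that the inclusion graph between any two ranks determines the ring. We also show, by counting closed walks, that these graphs have the same spectrum over $\mathbb{Z}/p^{r}$ and $\mathbb{F}_{p}[t]/(t^{r})$. The known isospectral non-isomorphic pairs are thus obtained without representation theory, isomorphism theorems for linear groups, or a computer.
\end{abstract}

\section{Introduction}

By the fundamental theorem of projective geometry, a vector space of dimension at least three can be recovered from the inclusions among its subspaces. Over a ring such as $\mathbb{Z}/p^{r}$ the role of subspaces passes to free submodules, whose flag complexes were identified by Kaufman and Parzanchevski \cite{KP} with geodesic spheres in Bruhat--Tits buildings. Lavi and Parzanchevski \cite{LP} determined the automorphisms of these complexes. They went on to recover the complex from any two ranks, to compute the spectrum of the graph between ranks $1$ and $n$, and to conclude that $\mathbb{Z}/p^{r}$ and $\mathbb{F}_{p}[t]/(t^{r})$ yield isospectral non-isomorphic graphs.

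The purpose of this paper is to give a simpler proof of their automorphism theorem. We then reprove the three other results as well. The proofs are self-contained and use only elementary algebra.

Throughout, $d\geq3$, and $R$ is a finite commutative local ring with maximal ideal $\p$ and residue order $q$. The rings treated in \cite{LP} are the special case $\cO_{r}=\cO/\p^{r}$, with $\cO$ a Dedekind domain.

\begin{defn}
A \emph{$k$-space} is a free submodule of $R^{d}$ of rank $k$. The \emph{free projective space} $\X=\mathbb{P}_{fr}^{d-1}(R)$ has as vertices the $k$-spaces with $0<k<d$, and as cells the chains of such spaces. The $k$-spaces are said to have \emph{color} $k$, and they form the set $\X_{k}$. For a set of colors $S$, we write $\X_{S}$ for the graph induced on the vertices with colors in $S$.
\end{defn}

Let $\Aut^{0}$ denote the color-preserving automorphisms. A matrix $A\in GL_{d}(R)$ and a ring automorphism $\tau$ give one, namely $\varphi_{A,\tau}(V)=A\overline{\tau}(V)$, where $\overline{\tau}$ applies $\tau$ to each coordinate. Orthogonality for the standard bilinear form gives a color-reversing automorphism $\varphi_{\bot}(V)=V^{\bot}$. For $R=\cO_{r}$, the following is \cite[Thm.\ 1.3]{LP}.

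\begin{thm}\label{thm:aut}
Every element of $\Aut^{0}(\X)$ has the form $\varphi_{A,\tau}$, and
\[
\Aut^{0}(\X)\cong PGL_{d}(R)\rtimes\Aut_{Ring}(R),\qquad
\Aut(\X)=\Aut^{0}(\X)\rtimes\gen{\varphi_{\bot}}\cong\Aut^{0}(\X)\rtimes\mathbb{Z}/2\mathbb{Z}.
\]
\end{thm}

The fundamental theorem itself has long been known over commutative rings, for maps which are assumed to respect sums of lines (Ojanguren and Sridharan \cite{OS}; see also \cite[Thm.\ I.13]{McD} and \cite{Fau}). The proof in \cite{LP} first shows that automorphisms of $\X$ respect such sums, and then follows the classical pattern of \cite[Thm.\ 2.26]{Art}. It singles out the first coordinate, treats the vectors $(1,*,\ldots,*)$ by induction, then the vectors $(0,*,\ldots,*)$, and finally restarts from another coordinate to reach the remaining ones.

We work instead with the hyperplanes $\{x_{i}=ax_{j}\}$, for all pairs $i\neq j$ at once. After a change of basis, an automorphism permutes each of these families by a map $a\mapsto\tau_{ij}(a)$, and one vector shows that
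\[
\tau_{ik}(ab)=\tau_{ij}(a)\,\tau_{jk}(b).
\]
This forces all the $\tau_{ij}$ to coincide. Every line is cut out by such hyperplanes, so the automorphism is now known everywhere. There is no induction, no division into cases, and no need to show that sums are preserved. Lemma \ref{lem:trans} and Proposition \ref{prop:key} take the place of the nine auxiliary statements in \cite[\S3]{LP}.

Some of the ingredients are old. Reading the ring operations from a frame goes back to von Staudt, and keeping one copy of the ring for each pair of indices to von Neumann \cite{vN}. Points, hyperplanes and their transversality are the basic notions of Veldkamp's ring geometry \cite{Vel}.

In Section \ref{sec:sub} we pass to two arbitrary colors. From now on $R'$ is a second finite commutative local ring, with the same order and residue order as $R$, and $\X'=\mathbb{P}_{fr}^{d-1}(R')$. We use the notation $\varphi_{A,\tau}\colon\X\to\X'$ also for $A\in GL_{d}(R')$ and a ring isomorphism $\tau\colon R\to R'$.

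\begin{thm*}[\ref{thm:sub}]
For $1\leq m<n\leq d-1$, the graph $\X_{m,n}$ determines $\X$. Every isomorphism $\X_{m,n}\to\X'_{m,n}$ has a unique extension to an isomorphism $\X\to\X'$, which is of the form $\varphi_{A,\tau}$ or, only if $m+n=d$, of the form $\varphi_{A,\tau}\circ\varphi_{\bot}$.
\end{thm*}

The strategy of changing the rank by one at a time is Chow's \cite{Chow}; over rings it appears in \cite{HLW} and \cite{LP}. From \cite[\S4]{LP} we borrow two ideas: recognizing a free intersection by counting common neighbors, and a free sum by the uniqueness of a common neighbor. Applying the second test twice removes the normal-form case analysis of \cite[Lem.\ 4.3]{LP}, and the colors between $m$ and $n$ need no separate extension argument.

Section \ref{sec:spec} computes the spectrum of $\X_{1,n}$ over $\cO_{r}$. This is the computation of \cite[\S5]{LP}, shortened by the use of projections. Section \ref{sec:iso} proves:

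\begin{thm*}[\ref{thm:iso}]
For $p$ prime, $r\geq2$ and $1\leq m<n\leq d-1$, the graphs $\X_{m,n}$ over $\mathbb{Z}/p^{r}$ and over $\mathbb{F}_{p}[t]/(t^{r})$ have the same spectrum, but are not isomorphic.
\end{thm*}

The case $m=1$ is \cite[Thm.\ 6.1]{LP}. There the graphs are told apart by their automorphism groups, which for $p=r=2$ requires a theorem of Bunina when $d\geq4$. When $p=r=2$ and $d=3$ the groups do not distinguish the graphs, and a computer is used. For us it suffices that the two rings have different characteristics. The case of general $m$ was conjectured in \cite{LP} and recently proved by Lavi \cite{Lavi}, who finds the spectra from the representation theory of Bader and Onn \cite{BO}, and relies on \cite{LP} for rigidity. Our proof of isospectrality for general $m$ is a direct count, which does not produce the eigenvalues.

\section{Preliminaries}

We call $1$-spaces \emph{lines} and $(d-1)$-spaces \emph{hyperplanes}. A vector or a linear form is \emph{primitive} if it is nonzero modulo $\p$. As $\p$ is nilpotent, we can fix
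\[
0\neq\varepsilon\in R\quad\text{with}\quad\varepsilon\p=0
\]
(if $R$ is a field, take $\varepsilon=1$).

\begin{fact}\label{fact}
\begin{enumerate}
\item Vectors in a free $R$-module of finite rank are linearly independent iff they are so modulo $\p$, and in that case they extend to a basis.
\item $\varphi_{\bot}$ is an inclusion-reversing involution which exchanges $\X_{k}$ and $\X_{d-k}$. In particular, hyperplanes are the kernels of primitive forms, and a hyperplane determines its form up to a unit.
\item For $1\leq m\leq n\leq d-1$, an $n$-space is the sum of the $m$-spaces in it, and an $m$-space is the intersection of the $n$-spaces containing it. Hence, for $m<n$, two color-preserving isomorphisms $\X_{m,n}\to\X'_{m,n}$ which agree on one side are equal.
\end{enumerate}
\end{fact}

\begin{proof}
Vectors which are independent modulo $\p$ can be completed to a matrix with unit determinant. A nontrivial relation modulo $\p$, lifted and multiplied by $\varepsilon$, is a nontrivial relation over $R$. This gives (1), so every space is spanned by part of a basis. For (2) use the dual basis, and for (3) the spaces spanned by subsets of the basis.
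\end{proof}

We write $\binom{k}{m}_{q}$ for the number of $m$-dimensional subspaces of $\mathbb{F}_{q}^{k}$, and $[k]_{q}=\binom{k}{1}_{q}$. The next count is a version of \cite[Prop.\ 2.3]{LP}.

\begin{prop}\label{prop:count}
Let $M\leq R^{d}$ be a submodule whose image in $(R/\p)^{d}$ has dimension $s$. The number of $m$-spaces in $M$ is
\begin{equation}\label{eq:count}
\binom{s}{m}_{q}\left(\frac{|M|}{q^{s}\,|\p|^{m}}\right)^{m}.
\end{equation}
For $1\leq m\leq k$, this equals $S_{m}^{k}:=\binom{k}{m}_{q}|\p|^{m(k-m)}$ if and only if $M$ is a $k$-space.
\end{prop}

\begin{proof}
There are $(|M|/q^{s})^{m}\prod_{i=0}^{m-1}(q^{s}-q^{i})$ independent $m$-tuples in $M$, and each $m$-space has $|\p|^{m^{2}}\prod_{i=0}^{m-1}(q^{m}-q^{i})$ bases. This gives \eqref{eq:count}, which is $S_{m}^{k}$ for a $k$-space. Conversely, suppose that \eqref{eq:count} equals $S_{m}^{k}$. Nonzero $q$-binomial coefficients are prime to the residue characteristic, while $q$, $|\p|$ and $|M|$ are powers of it. Thus $\binom{s}{m}_{q}=\binom{k}{m}_{q}$, so that $s=k$ and $|M|=|R|^{k}$. Then $M$ contains a $k$-space of its own size.
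\end{proof}

Note that $|\X_{k}|=S_{k}^{d}$ is symmetric under $k\mapsto d-k$, and strictly increasing for $k\leq d/2$.

\begin{prop}\label{prop:conn}
For $1\leq m<n\leq d-1$, the bipartite graph $\X_{m,n}$ is connected.
\end{prop}

\begin{proof}
Let $U=\gen{e_{1},\ldots,e_{m}}$. If $g\in GL_{d}(R)$ is elementary or diagonal, then $gU\leq U+\gen{e_{i}}$ for some $i$. So $U$ and $gU$ have a common neighbor, and $g$ preserves the component of $U$. By Gaussian elimination such matrices generate $GL_{d}(R)$, which is transitive on each side.
\end{proof}

\section{Automorphic rigidity}\label{sec:aut}

We first determine the isomorphisms of the graph $\X_{1,d-1}$, and deduce Theorem \ref{thm:aut} at the end of the section. A line $\gen{v}$ and a hyperplane $\ker\xi$ are \emph{transverse} if $\xi(v)$ is a unit. This relation can be read from the graph:

\begin{lem}\label{lem:trans}
A line $L$ and a hyperplane $H$ are transverse iff no two distinct hyperplanes through $L$ contain the same lines of $H$.
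\end{lem}

\begin{proof}
Write $L=\gen{v}$ and $H=\ker\xi$. If $\xi(v)$ is a unit, a hyperplane $K\geq L$ equals $L\oplus(K\cap H)$. Here $K\cap H\cong K/L$ is free, hence the sum of its lines, so these lines determine $K$.

Suppose $\xi(v)\in\p$. The forms vanishing on $v$ make up a free module of rank $d-1\geq2$, so one of them, $\eta$, is independent of $\xi$. The hyperplanes $\ker\eta$ and $\ker(\eta+\varepsilon\xi)$ are distinct, contain $v$, and have the same intersection with $H$.
\end{proof}

\begin{prop}\label{prop:key}
Every color-preserving isomorphism $\varphi\colon\X_{1,d-1}\to\X'_{1,d-1}$ is the restriction of some $\varphi_{A,\tau}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:trans}, $\varphi$ and $\varphi^{-1}$ preserve transversality. Put $e_{0}=e_{1}+\ldots+e_{d}$, and write $\varphi\gen{e_{j}}=\gen{w_{j}}$ and $\varphi\{x_{i}=0\}=\ker\xi_{i}$. Each $\xi_{i}(w_{0})$ is a unit, and we scale $\xi_{i}$ to make it $1$. The matrix $(\xi_{i}(w_{j}))_{i,j=1}^{d}$ is diagonal with unit diagonal entries, so the linear map $(\xi_{1},\ldots,\xi_{d})$ is invertible. Composing $\varphi$ with it, we may assume that
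\[
\varphi\gen{e_{j}}=\gen{e_{j}}\qquad(0\leq j\leq d).
\]

Let $i,j,k$ now range over $1,\ldots,d$. For $i\neq j$, the hyperplanes which are transverse to $\gen{e_{i}}$ and contain every $e_{k}$ with $k\neq i,j$ are the $\{x_{i}=ax_{j}\}$, one for each scalar $a$. Hence there is a bijection $\tau_{ij}\colon R\to R'$ with $\varphi\{x_{i}=ax_{j}\}=\{x_{i}=\tau_{ij}(a)x_{j}\}$. Whenever $\varphi\gen{v}=\gen{v'}$, we therefore have
\begin{equation}\label{eq:ratio}
v_{i}=av_{j}\quad\Longrightarrow\quad v'_{i}=\tau_{ij}(a)\,v'_{j}.
\end{equation}
Taking $v=e_{j}$ and $v=e_{0}$ gives $\tau_{ij}(0)=0$ and $\tau_{ij}(1)=1$. If $v_{k}=1$, then by \eqref{eq:ratio} all coordinates of the primitive vector $v'$ are multiples of $v'_{k}$. So $v'_{k}$ is a unit, and after scaling $v'$,
\begin{equation}\label{eq:coord}
v'_{k}=1,\qquad v'_{i}=\tau_{ik}(v_{i})\quad(i\neq k).
\end{equation}
For distinct $i,j,k$, take $(v_{i},v_{j},v_{k})=(ab,b,1)$. Then \eqref{eq:ratio} and \eqref{eq:coord} give
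\[
\tau_{ik}(ab)=\tau_{ij}(a)\,\tau_{jk}(b).
\]
Setting $b=1$ shows that $\tau_{ik}$ does not depend on its second index, and setting $a=1$ that it does not depend on its first (here $d\geq3$ is used). So all these maps are one multiplicative bijection $\tau$, and \eqref{eq:coord} says that $\varphi\gen{v}=\gen{\overline{\tau}(v)}$ whenever $v$ has a coordinate equal to $1$. Every line has such a generator.

Finally, the hyperplane $\{x_{1}=ax_{2}+bx_{3}\}$ is transverse to $\gen{e_{1}}$, and contains
\[
ae_{1}+e_{2},\qquad be_{1}+e_{3},\qquad(a+b)e_{1}+e_{2}+e_{3}.
\]
Its image is transverse to $\gen{e_{1}}$ and contains the images of these vectors under $\overline{\tau}$. It thus contains $(\tau(a+b)-\tau(a)-\tau(b))e_{1}$, which must vanish by transversality. Hence $\tau$ is a ring isomorphism, and $\varphi$ agrees with $\varphi_{I,\tau}$ on lines. By Fact \ref{fact}(3) they agree on hyperplanes too.
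\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
By Proposition \ref{prop:key}, any $\varphi\in\Aut^{0}(\X)$ agrees with some $\varphi_{A,\tau}$ on lines, hence everywhere by Fact \ref{fact}(3). The homomorphism $(A,\tau)\mapsto\varphi_{A,\tau}$ from $GL_{d}(R)\rtimes\Aut_{Ring}(R)$ to $\Aut^{0}(\X)$ is thus onto. Its kernel is the group of scalar matrices: if $\varphi_{A,\tau}$ fixes $\gen{e_{0}},\ldots,\gen{e_{d}}$ then $A$ is scalar, and if it also fixes every $\gen{e_{1}+ae_{2}}$ then $\tau$ is trivial.

Now let $\varphi\in\Aut(\X)$. Each facet has one vertex of each color, and $GL_{d}(R)$ is transitive on $\X_{k}$, so a vertex of color $k$ lies in a fraction $1/S_{k}^{d}$ of the facets. This is largest exactly for $k=1,d-1$, so $\varphi$ acts on the connected bipartite graph $\X_{1,d-1}$. Therefore one of $\varphi$ and $\varphi\circ\varphi_{\bot}$ preserves $\X_{1}$. That one preserves all colors, since a vertex of color $k\geq2$ has $S_{1}^{k}$ neighbors in $\X_{1}$, and $S_{1}^{k}$ strictly increases with $k$. So $\Aut^{0}(\X)$ has index two, and the involution $\varphi_{\bot}$ generates a complement.
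\end{proof}

\section{Subgraph rigidity}\label{sec:sub}

In this section we reduce an arbitrary pair of colors to the pair $1,d-1$.

\begin{thm}\label{thm:sub}
Let $1\leq m<n\leq d-1$.
\begin{enumerate}
\item There is an explicit construction of $\X$ from the graph $\X_{m,n}$.
\item Every isomorphism $\X_{m,n}\to\X'_{m,n}$ has a unique extension to an isomorphism $\X\to\X'$, which is of the form $\varphi_{A,\tau}$ or, only if $m+n=d$, of the form $\varphi_{A,\tau}\circ\varphi_{\bot}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:ring}
$\X_{m,n}\cong\X'_{m,n}$ if and only if $R\cong R'$. Moreover $\Aut^{0}(\X_{m,n})=\Aut^{0}(\X)$, and $\Aut(\X_{m,n})$ is $\Aut(\X)$ if $m+n=d$, and $\Aut^{0}(\X)$ otherwise.
\end{cor}

The proof rests on one operation, defined in terms of the graph $\X_{m,n}$. For $\F\subseteq\X_{n}$, let $N(\F)\subseteq\X_{m}$ be the set of vertices with a neighbor in $\F$, and put
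\[
\F^{+}=\{V\in\X_{n}\mid V\text{ is the only common neighbor of some subset of }N(\F)\}.
\]

\begin{lem}\label{lem:plus}
An $n$-space belongs to $\F^{+}$ iff it is a sum of members of $N(\F)$. In particular $\F\subseteq\F^{+}$.
\end{lem}

\begin{proof}
An $n$-space $V$ lies in no other $n$-space, so we need only show that a proper submodule $M<V$ does lie in another. The module $V/M$ maps onto $R/\p\cong\varepsilon R$, so some nonzero linear map $f\colon V\to R$ vanishes on $M$. Choose $u$ independent of a basis of $V$. Then $\{x+f(x)u\mid x\in V\}$ is a second $n$-space containing $M$.
\end{proof}

Call $W,W'\in\X_{n}$ a \emph{good pair} if they have exactly $S_{m}^{n-1}$ common neighbors. By Proposition \ref{prop:count}, this means that $W\cap W'$ is an $(n-1)$-space.

\begin{lem}\label{lem:step}
If $W,W'$ is a good pair, then $B=W+W'$ is an $(n+1)$-space, and $\{W,W'\}^{++}$ is the set of all $n$-spaces in $B$. Every $(n+1)$-space arises in this way.
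\end{lem}

\begin{proof}
Extending a basis of $W\cap W'$ by one vector to $W$, and by one vector to $W'$, gives a basis of $B$. In it $W$ and $W'$ are the kernels of two coordinate forms $\alpha,\beta\in B^{*}$. Conversely, two coordinate hyperplanes in any $(n+1)$-space are a good pair which spans it. By Lemma \ref{lem:plus}, all members of $\{W,W'\}^{++}$ lie in $B$.

For any three independent forms $\xi,\eta,\zeta\in B^{*}$, taking them as coordinates shows that
\[
\ker\zeta=(\ker\zeta\cap\ker\xi)+(\ker\zeta\cap\ker\eta).
\]
Both summands are $(n-1)$-spaces, hence sums of $m$-spaces, so $\ker\zeta\in\{\ker\xi,\ker\eta\}^{+}$. As $n+1\geq3$, there is a third coordinate $\gamma$, and we find that $\{W,W'\}^{+}$ contains the kernels of $\alpha,\beta,\gamma$. Modulo $\p$, the three planes spanned by two of $\alpha,\beta,\gamma$ have zero intersection. So any primitive $\zeta\in B^{*}$ forms an independent triple with two of them, and $\ker\zeta\in\{W,W'\}^{++}$.
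\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By Proposition \ref{prop:conn} the graph determines its two sides. Their sizes differ unless $m+n=d$, in which case $\varphi_{\bot}$ exchanges them. We may therefore take the coloring as given in (1), and assume that it is preserved in (2).

(1) If $n<d-1$, Lemma \ref{lem:step} constructs $\X_{m,n+1}$ from $\X_{m,n}$: the new vertices are the sets $\{W,W'\}^{++}$ for good pairs, and such a set $\F$ is joined to the members of $N(\F)$. Conjugating by $\varphi_{\bot}$, we likewise construct $\X_{m-1,n}$ if $m>1$. After finitely many steps we reach $\X_{1,d-1}$. Now identify each space with its set of lines. By Fact \ref{fact}(3) and Proposition \ref{prop:count}, the $k$-spaces are exactly those common neighborhoods of sets of hyperplanes which have size $S_{1}^{k}$. Their chains under inclusion are the cells of $\X$.

(2) Each step follows the same rule for $R$ and $R'$. It therefore turns a color-preserving isomorphism of the old graphs into one of the new graphs, with the same action on the side which is kept. The last isomorphism is some $\varphi_{A,\tau}$ by Proposition \ref{prop:key}, and then so are all the previous ones, by Fact \ref{fact}(3).

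Two extensions differ by an automorphism of $\X$ which fixes $\X_{m,n}$ pointwise. It cannot reverse colors, as $m$ and $n$ are not both $d/2$. So it preserves them by Theorem \ref{thm:aut}, and is trivial by Fact \ref{fact}(3).
\end{proof}

\section{Spectrum of subgraphs}\label{sec:spec}

For the rest of the paper $R=\cO_{r}$, so that $|\p|=q^{r-1}$, and $\pi\in\cO$ is a uniformizer.

\begin{thm}\label{thm:spec}
For $2\leq n\leq d-1$, the graph $\X_{1,n}$ has the eigenvalue $0$ with multiplicity $S_{n}^{d}-S_{1}^{d}$. Its other eigenvalues are $\pm\sqrt{\lambda_{j}}$ for $0\leq j\leq r$, as follows:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & $\lambda_{j}$ & Multiplicity of each sign\\
\hline\hline
$j=0$ & $S_{n-1}^{d-1}\,S_{1}^{n}$ & $1$\\
\hline
$j=1$ & $S_{n-1}^{d-2}\,q^{(n-1)(2r-1)}$ & $[d]_{q}-1$\\
\hline
$2\leq j\leq r$ & $S_{n-1}^{d-2}\,q^{(n-1)(2r-j)}$ & $[d]_{q}\,q^{(j-2)(d-1)}(q^{d-1}-1)$\\
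\hline
\end{tabular}
\end{center}
In particular, the normalized second eigenvalue is $\sqrt{\lambda_{1}/\lambda_{0}}=\sqrt{\frac{[d-n]_{q}\,q^{n-1}}{[n]_{q}[d-1]_{q}}}$.
\end{thm}

\begin{proof}
The graph is bipartite, so it suffices to show that the $\lambda_{j}$ are the eigenvalues of the matrix $\Gamma$ which counts common neighbors of two lines. Let $j\in\{0,\ldots,r\}$ be maximal such that the lines $L,L'$ coincide modulo $\p^{j}$. If $j<r$ then $L+L'=\gen{e_{1},\pi^{j}e_{2}}$ after a change of basis. The $n$-spaces containing it correspond under $\varphi_{\bot}$ to the $(d-n)$-spaces in $0\times\p^{r-j}\times R^{d-2}$. By \eqref{eq:count}, $\Gamma_{L,L'}$ equals
\[
c_{j}=S_{n-2}^{d-2}\,q^{j(d-n)}\quad(j<r),\qquad c_{r}=S_{n-1}^{d-1}.
\]
Let $E_{j}$ average a function on $\X_{1}$ over the classes of lines modulo $\p^{j}$, and let $N_{j}$ be the size of a class. There is one class for $j=0$, and for $j\geq1$ there are $[d]_{q}q^{(j-1)(d-1)}$ classes, with $N_{j}=q^{(r-j)(d-1)}$. The $E_{j}$ are orthogonal projections with increasing images, and $E_{r}=I$. With $c_{-1}=0$ and $E_{-1}=0$, we have
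\[
\Gamma=\sum\nolimits_{i=0}^{r}(c_{i}-c_{i-1})N_{i}E_{i}.
\]
So $\Gamma$ acts by $\sum_{i\geq j}(c_{i}-c_{i-1})N_{i}$ on the image of $E_{j}-E_{j-1}$, whose dimension is the listed multiplicity. For $j=0$ this scalar is the product of the two degrees, which is $\lambda_{0}$. For $j\geq1$ the sum telescopes to $\lambda_{j}$. Indeed $c_{r}-c_{r-1}=\lambda_{r}$, and $(c_{i}-c_{i-1})N_{i}=\lambda_{i}-\lambda_{i+1}$ for $1\leq i<r$, by the respective identities
\[
\tbinom{d-1}{n-1}_{q}-\tbinom{d-2}{n-2}_{q}=q^{n-1}\tbinom{d-2}{n-1}_{q},\qquad
(q^{d-n}-1)\tbinom{d-2}{n-2}_{q}=(q^{n-1}-1)\tbinom{d-2}{n-1}_{q}.\qedhere
\]
\end{proof}

\begin{rem}
These values agree with \cite[Thm.\ 6.15]{Lavi}. In the table printed in \cite[Thm.\ 5.1]{LP}, each $\lambda_{j}$ carries an extra factor $q^{(r-1)(d-n)(d-n-1)}$. For example, when $d=4$ and $n=q=r=2$ the degrees are $28$ and $6$, so $\lambda_{0}=168$, whereas that table gives $672$. The factor affects neither the normalized spectrum nor isospectrality.
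\end{rem}

\section{Isospectral non-isomorphic graphs}\label{sec:iso}

\begin{thm}\label{thm:iso}
For $p$ prime, $r\geq2$ and $1\leq m<n\leq d-1$, the graphs $\X_{m,n}$ over $\mathbb{Z}/p^{r}$ and over $\mathbb{F}_{p}[t]/(t^{r})$ have the same spectrum, but are not isomorphic.
\end{thm}

\begin{proof}
The rings have characteristics $p^{r}\neq p$, so the graphs are not isomorphic by Corollary \ref{cor:ring}. They are isospectral by Theorem \ref{thm:spec} when $m=1$, and by Proposition \ref{prop:walks} below for every $m$.
\end{proof}

The remaining statement is due to Lavi \cite[Thm.\ 7.6(1)]{Lavi}. We prove it by the standard method of equitable partitions, using the invariant of pairs of spaces which also underlies \cite{BO,Lavi}. The proof does not depend on Sections \ref{sec:aut}--\ref{sec:spec}.

\begin{prop}\label{prop:walks}
For $R=\cO_{r}$ and any set of colors $S$, the spectrum of $\X_{S}$ depends only on $d,S,q,r$.
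\end{prop}

\begin{proof}
Fix $d,q,r$, a color $k_{0}$, and $U\in\X_{k_{0}}$. The \emph{position} of a vertex $V$ is its color $k$, together with the multiset of exponents $a_{i}$ in
\[
R^{d}/(U+V)\cong\bigoplus\nolimits_{i=1}^{d-k}R/\p^{a_{i}},\qquad0\leq a_{i}\leq r.
\]
We claim that the number of neighbors of $V$ of color $k\pm1$ in a given position depends only on the two positions, and not on $R$, $U$ or $V$.

Consider first color $k+1$. By the Smith normal form, $R^{d}/V$ has a basis in which the image of $U$ is $\p^{a_{1}}\times\ldots\times\p^{a_{d-k}}$. A neighbor $V'>V$ corresponds to a line $\gen{x}$ in $R^{d}/V$. Let $b_{i}\in\{0,\ldots,r\}$ be the valuation of $x_{i}$. After rescaling the basis by units, $R^{d}/(U+V')$ is the cokernel of
\[
\begin{pmatrix}
\pi^{a_{1}} & & & \pi^{b_{1}}\\
 & \ddots & & \vdots\\
 & & \pi^{a_{d-k}} & \pi^{b_{d-k}}
\end{pmatrix}
\]
over the discrete valuation ring $\cO_{\p}$. Every column but the last has a single nonzero entry, so the expansion of any minor has at most one nonzero term. The valuations of the minors, which determine the elementary divisors, are therefore functions of the $a_{i}$ and $b_{i}$ alone. Hence so is the position of $V'$. The number of $x$ with given valuations, and the number of generators of a line, are determined by $q$ and $r$. This proves the claim for color $k+1$.

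For color $k-1$, apply this to $U^{\bot}$ and $V^{\bot}$. For every vertex $W$, the natural maps $U\to R^{d}/W$ and $W^{\bot}\to R^{d}/U^{\bot}$ are transposes of each other, so their Smith forms have the same diagonal. Their cokernels are $R^{d}/(U+W)$ and $R^{d}/(U^{\bot}+W^{\bot})$. Thus the position of $W$ relative to $U$ and that of $W^{\bot}$ relative to $U^{\bot}$ determine each other, by a rule which does not involve the ring. The claim follows.

Now $U$ is the only vertex in its position. By the claim, the number of closed walks from $U$ with a prescribed sequence of colors is independent of the ring, provided each step changes the color by one. A step which changes the color by $h$ refines to a chain of $h$ such steps in exactly $S_{1}^{1}S_{1}^{2}\cdots S_{1}^{h}$ ways, so the same holds for every sequence of colors. Summing over $U$ and over sequences in $S$, we see that the traces of all powers of the adjacency matrix of $\X_{S}$ depend only on $d,S,q,r$. These traces determine the spectrum.
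\end{proof}

\end{document}
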